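\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{iprop}{Proposition}
\newtheorem*{hypo}{Hypothesis (G)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rec}{rec}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\def\Q{\mathbf{Q}}\def\Z{\mathbf{Z}}\def\T{\mathbf{T}}\def\A{\mathbf{A}}
\def\PP{\mathbf{P}}\def\G{\mathbf{G}}\def\GL{\mathbf{GL}}\def\hh{\mathbf{h}}
\def\fp{\mathfrak{p}}\def\fl{\mathfrak{l}}\def\fn{\mathfrak{n}}
\def\fm{\mathfrak{m}}\def\fP{\mathfrak{P}}
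\def\cO{\mathcal{O}}\def\cR{\mathcal{R}}\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}\def\cA{\mathcal{A}}\def\sS{\mathscr{S}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{On the Hecke Algebra of the Gross--Stark Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi$ be a totally odd character of a totally real field $F$ that is
trivial at each of the $r\ge2$ primes above an odd unramified prime $p$.
Dasgupta, Kakde and Ventullo proved the Gross--Stark conjecture using an
Artinian quotient of the cuspidal Hida Hecke algebra at the Eisenstein series
$E_1(1,\chi)$. We study the algebra itself. Assume the algebraic independence
of $p$-adic logarithms, a proof of which has recently been announced, and
suppose that the induction of $\chi$ to $\Q$ is irreducible and not self-dual.
We construct $2\binom{2r-2}{r-1}$ smooth branches through $E_1(1,\chi)$ and
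compute their derivatives from Gross's regulator matrices. If $p$ splits
completely in $F$, we show that there are no other branches.
\end{abstract}

\tableofcontents

\section{Introduction}

Gross attached a square matrix of $p$-adic logarithms to every totally odd
character $\chi$ of a totally real field $F$, and made two conjectures about its
determinant $\mathscr{R}_p(\chi)$ \cite{gross}. The first is that it is nonzero.
The second is that it gives the leading term of $L_p(\chi\omega,s)$ at $s=0$.
The second conjecture was proved by Dasgupta, Kakde and Ventullo \cite{dkv},
following work in rank one by Dasgupta--Darmon--Pollack \cite{ddp} and
Ventullo \cite{v}. Toward the first, classical transcendence theory shows that
the matrix has at least half the expected rank \cite{mak}. The full statement
follows (see \cite[\S4.2]{das}) from the \emph{weak $p$-adic Schanuel conjecture}:
$p$-adic logarithms of algebraic numbers that are linearly independent over $\Q$
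are algebraically independent. A proof of this conjecture has recently been
announced by OpenAI, as reported in \cite[\S3]{ann}.

The proof in \cite{dkv} works with the cuspidal Hida families that meet a
weight one Eisenstein series, but it does not say what these families are.
Its authors point out two resulting difficulties in higher rank. They could not
extract any cyclotomic cohomology class from the families \cite[\S1.2]{dkv}.
They also expected a containment that is essential in rank one to be false in
rank at least three \cite[\S1.4]{dkv}. In this paper we construct the families
for a general character that is trivial at all primes above $p$, and address
both points.

\bigskip

Let $n=[F:\Q]$, and let $p$ be an odd prime that is unramified in $F$. Let
$\fp_1,\dots,\fp_r$ be the primes of $F$ above $p$. We assume throughout that
\[ r\ge 2, \qquad \chi(\fp_1)=\dots=\chi(\fp_r)=1. \]
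Write $\fn$ for the conductor of $\chi$ and $H$ for the CM field that it cuts
out. Let $E$ be a finite extension of $\Q_p$, which we enlarge whenever
convenient. Let $\Sigma_i$ be the set of $\Q_p$-embeddings $F_{\fp_i}\to E$, and
let $\Sigma$ be the disjoint union of the $\Sigma_i$, so that $\#\Sigma=n$.
On $F_{\fp_i}^*$ we have the valuation $o_i$ and the homomorphism
$\ell_i=\sum_{\sigma\in\Sigma_i}\log_p\circ\,\sigma$, where $\log_p p=0$.

Choose a prime $\fP_i$ of $H$ above each $\fp_i$. This embeds $H$ in $F_{\fp_i}$.
The $\chi^{-1}$-eigenspace $U_\chi$ of $\cO_H[1/p]^*\otimes\Q(\chi)$ has a unique
basis $u_1,\dots,u_r$ with $o_j(u_i)=\delta_{ij}$. Define an $r\times n$ matrix
$L$ and an $r\times r$ matrix $M$ by
\[ L_{i\sigma}=-\log_p\sigma(u_i), \qquad
   M_{ij}=\sum_{\sigma\in\Sigma_j}L_{i\sigma}=-\ell_j(u_i). \]
Then $M$ is Gross's matrix: $\det M=\mathscr{R}_p(\chi)$. Let $L'$ and $M'$ be
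the corresponding matrices for $\chi^{-1}$. Our theorems are proved under the
following hypothesis.

\begin{hypo}
Leopoldt's conjecture holds for $F$ and $p$, and the $2rn$ entries of $L$ and
$L'$ are algebraically independent over $\Q$.
\end{hypo}

\begin{iprop}\label{p:generic}
If $\Ind_F^\Q\chi$ is irreducible and not self-dual, then the weak $p$-adic
Schanuel conjecture implies {\rm(G)}.
\end{iprop}

The condition on $\chi$ is mild. It holds, for instance, if there is a prime $q$
that splits completely in $F$ such that $\chi$ ramifies at exactly one prime
above $q$, and $\chi^2$ also ramifies there. Indeed, inertia at $q$ then acts on
$\Ind_F^\Q\chi$ through $\mathrm{diag}(\theta,1,\dots,1)$ with
$\theta\ne\theta^{-1}$, and Mackey's criterion applies.

Let $\Lambda=\cO_E[[T]]$, with $T=0$ corresponding to weight one, and put
$\pi=T/\log_p(1+p)$. The $\Lambda$-adic cyclotomic character satisfies
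$\epsilon=1+\pi\log_p\epsilon_{\rm cyc}+O(\pi^2)$. Let $\T$ be the Hecke algebra
of cuspidal Hida families of parallel weight, tame level $\fn$ and character
$\chi$. By \cite[\S\S3--4]{dkv}, it has a prime ideal $\fm$ above $(T)$ at which
\[ T_\fl\equiv1+\chi(\fl)\quad(\fl\nmid\fn p),\qquad
   U_\fl\equiv1\quad(\fl\mid\fn p). \]
The completed local ring $\T_\fm$ is reduced, and is finite and free over
$E[[\pi]]$. We call its minimal primes \emph{branches}. They are the germs of
cuspidal Hida families through the $p$-stabilization of $E_1(1,\chi)$.

The branches are governed by the equations
\begin{equation}\label{e:main}
 \sum_{j=1}^r M_{ij}\,\frac{s_j}{s_i}\;=\;t\sum_{j=1}^r M'_{ij}\,\frac{s_i}{s_j},
 \qquad i=1,\dots,r,
\end{equation}
in the unknowns $s\in\G_m^r/\G_m$ and $t\in\G_m$. Let $\sS$ be the scheme that
they define, and put
\[ N=2\binom{2r-2}{r-1}. \]
Thus $N=4,12,40,140$ for $r=2,3,4,5$.

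\begin{ithm}\label{t:exist}
Assume {\rm(G)}. The scheme $\sS$ consists of $N$ reduced geometric points. Their
coordinates $t$ are distinct, and are conjugate over $\overline{\Q}(M,M')$. For
each point $P=(s,t)$ there is an $E[[\pi]]$-algebra homomorphism
$\varphi_P\colon\T_\fm\to E[[\pi]]$ such that, for $\fl\nmid\fn p$ and
$1\le i\le r$,
\begin{align*}
\varphi_P(T_\fl)&=1+\chi(\fl)+\frac{t+\chi(\fl)}{t+1}\,\log_p(\mathrm N\fl)\,\pi+O(\pi^2),\\
\varphi_P(U_{\fp_i})&=1+\frac{1}{t+1}\,\frac{(Ms)_i}{s_i}\,\pi+O(\pi^2).
\end{align*}
These homomorphisms define $N$ distinct branches, each \'etale over weight space.
\end{ithm}

\begin{ithm}\label{t:count}
Assume {\rm(G)}, and suppose that $p$ splits completely in $F$. Then there are
no other branches. In particular, $\T_\fm$ has rank exactly
$2\binom{2n-2}{n-1}$ over $E[[\pi]]$.
\end{ithm}

Following \cite{dkv}, call a class in $H^1(G_F,E(\chi^{-1}))$ \emph{cyclotomic}
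if its restriction at each $\fp_i$ is a linear combination of $o_i$ and $\ell_i$.
Such classes form a space of dimension $r$. Next, write the Galois representation
over $\Frac\T_\fm$ as $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
in the basis of \cite[\S4.2]{dkv}. Let $B$ be the $\T_\fm$-module generated by the
values of $b$. Define $x_i\in\Frac\T_\fm$ by requiring that the column vector
with entries $1,x_i$ span the ordinary line at $\fp_i$. The rank one proof of the
Gross--Stark conjecture rests on the containment $x_1B\subset\fm\T_\fm$.

\begin{ithm}\label{t:cyc}
Assume {\rm(G)}.
\begin{enumerate}
\item The Galois representation of each $\varphi_P$ has a model congruent to
$1\oplus\chi$ modulo $\pi$ whose upper right entry, to first order, gives a
nonzero cyclotomic class. These classes span the space of cyclotomic classes.
\item If $r\ge3$, then $x_iB\not\subset\fm\T_\fm$ for every $i$.
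\end{enumerate}
\end{ithm}

For $r=1$, equation (\ref{e:main}) reads
$t=\mathscr{R}_p(\chi)/\mathscr{R}_p(\chi^{-1})$, and the formulas of
Theorem~\ref{t:exist} become those of \cite{ddp}. For $F=\Q$, Betina, Dimitrov
and Pozzi proved that there is exactly one cuspidal branch \cite{bdp}. The work
closest to ours is that of Betina, Dimitrov and Shih \cite{bds}, who study these
Eisenstein points over totally real fields and determine when the weight map is
\'etale. We know of no earlier count of the branches for general $r$.

The strategy of bounding a Galois deformation space by transcendence and then
comparing it with a Hecke algebra goes back to Bella\"iche and Dimitrov \cite{bd}.
Calegari and Mazur used Schanuel's conjecture in deformation theory in \cite{cm}.
At cuspidal weight one points over $\Q$ with scalar Frobenius, first order
deformations and the components through the point are studied in
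\cite{dlr,bmp}. Equations of the shape (\ref{e:main}) also occur as the load flow
equations of electrical networks, where Baillieul and Byrnes found the number
$\binom{2r-2}{r-1}$ \cite{bb}.

\begin{remark}
These results complement \cite{dkv} and do not have its scope. They are
conditional: we have not checked the announced proof of the weak $p$-adic
Schanuel conjecture, and so we keep (G) as an explicit hypothesis. If $p$ does
not split completely, we obtain only a lower bound for the number of branches.
We do not treat characters that are nontrivial at some prime above $p$, and we
make no progress on the archimedean Stark conjectures.
\end{remark}

The rest of the introduction outlines the proofs.

\subsection{The First Order Problem}

The representation $1\oplus\chi$ is trivial on each decomposition group
$G_{\fp_i}$. Any line can therefore be the limit of the ordinary lines of a
family, and we record this limit as a point $s_i\in\PP^1$. A first order
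deformation of $1\oplus\chi$ is determined by its restriction to inertia at $p$.
Its values on Frobenius elements are then given by $L$ and $L'$. Asking that it
be ordinary with respect to the lines $s_i$ leads to (\ref{e:main}). We count the
solutions in \S\ref{s:first} by a Chern class computation. Each solution is
nondegenerate, so Hensel's lemma lifts it to an ordinary representation over
$E[[\pi]]$.

\subsection{Modularity of the Lifts}

The main task is to show that every one of these lifts is modular, although
\cite{dkv} directly provides only the existence of some branch. To link the lifts
to one another, we allow the weight to vary in all $n+1$ directions. In
\S\ref{s:def} we show that the irreducible nearly ordinary deformations of
$1\oplus\chi$ all lie on a single irreducible variety, and we bound its
dimension. In \S\ref{s:mod} we show that any component of Hida's nearly ordinary
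Hecke algebra through $\fm$ is large enough to fill this variety. The modularity
of one branch thus implies that of all the others. No assumption on the reduction
of $\chi$ modulo $p$ is needed.

\section{Units and Cohomology}

\begin{proof}[Proof of Proposition~\ref{p:generic}]
It is well known that the weak $p$-adic Schanuel conjecture implies Leopoldt's
conjecture; see \cite[\S4]{das}. Let $K$ be the normal closure of $H$ over $\Q$.
It is a CM field. Let $U$ be the minus part of $\cO_K[1/p]^*\otimes\Q$. Fix an
embedding $K\subset\overline{\Q}_p$. The map $\log_p$ is injective on $U$,
since an algebraic number with logarithm zero has a power in $p^{\Z}$. By the
conjecture, the logarithms of a basis of $U$ are algebraically independent.
Hence $\log_p$ sends linearly independent elements of $U\otimes\overline\Q$ to
algebraically independent numbers.

Each $\sigma\in\Sigma$ gives an embedding of $H$, which we extend to an element
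$g_\sigma\in\Gal(K/\Q)$. The $g_\sigma$ represent the cosets of $\Gal(K/F)$.
Put $V=\Ind_F^\Q\chi^{-1}$. Frobenius reciprocity identifies
$U_\chi\otimes_{\Q(\chi)}\overline\Q$ with
$\Hom_{\Gal(K/\Q)}(V,U\otimes\overline\Q)$. Since $V$ is irreducible, the
evaluation map on the tensor product of $V$ with this space is injective. This
says that the $rn$ elements $g_\sigma u_i$ are linearly independent. The same
holds for the $rn$ elements attached to $\chi^{-1}$. The two sets lie in
different isotypic components because $V\not\cong V^\vee$, and the result follows.
\end{proof}

From now on we assume (G). In particular the entries of $M$ and $M'$ are
algebraically independent, and both matrices are invertible. Let $G_S$ be the
Galois group of the maximal extension of $F$ unramified outside $\fn p\infty$.
By Leopoldt's conjecture,
\begin{equation}\label{e:leo}
 H^1(G_S,E)=E\cdot\log_p\epsilon_{\rm cyc},\qquad H^2(G_S,E)=0.
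\end{equation}
We identify homomorphisms $G_{\fp_i}\to E$ with homomorphisms $F_{\fp_i}^*\to E$
by local reciprocity, normalized as in \cite{dkv}. Thus $\log_p\epsilon_{\rm cyc}$
restricts to $\ell_i$, and $\rec(p^{-1})$ is a Frobenius element.

\begin{prop}\label{p:coh}
We have $H^2(G_S,E(\chi^{\pm1}))=0$. There is an isomorphism
$E^\Sigma\to H^1(G_S,E(\chi^{-1}))$, $b\mapsto\kappa_b$, such that
\[ \res_{\fp_i}\kappa_b=\sum_{\sigma\in\Sigma_i}b_\sigma\log_p\circ\,\sigma+(Lb)_i\,o_i. \]
The same holds for $H^1(G_S,E(\chi))$ with $L'$ in place of $L$.
\end{prop}

\begin{proof}
A class in $H^1(G_S,E(\chi^{-1}))$ is unramified away from $p$, and it vanishes
if it is also unramified at $p$ \cite[\S2 and \S4.4]{dkv}. So the map sending a
class to its coefficients $(b_\sigma)\in E^\Sigma$ is injective. As $\chi$ is
totally odd, the Euler characteristic formula gives $\dim H^1-\dim H^2=n$. Hence
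the map is bijective and $H^2=0$. The coefficient of $o_i$ is obtained from the
reciprocity law $\sum_j(\res_{\fp_j}\kappa)(u_i)=0$ of \cite[Proposition 1]{dkv}.
\end{proof}

\section{The First Order Equations}\label{s:first}

This section is pure algebraic geometry. Let $\cA$ be the affine space of all
pairs of matrices of the size of $(M,M')$, or of $(L,L')$, as the context
requires. Let $X$ be a variety and $I\subset\cA\times X$ a locally closed
subscheme, both defined over $\overline\Q$. By (G), the fibre of $I$ over our
pair of matrices is a base change of the generic fibre. It therefore has
dimension at most $\dim I-\dim\cA$, and it is smooth if $I$ is smooth. In
particular:
\begin{quote}
$(*)$ If each point of $X$ imposes $k$ independent linear conditions on $\cA$,
then the points of $X$ at which our matrices satisfy these conditions form a set
of dimension at most $\dim X-k$.
\end{quote}

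\subsection{The Ordinary Equations}

\begin{lemma}\label{l:basic}
The scheme $\sS$ is finite and reduced. At each of its points we have $t\ne\pm1$
and $(Ms)_i\neq0$ for all $i$. The values of $t$ at its points are distinct, and
are conjugate over $\overline\Q(M,M')$.
\end{lemma}

\begin{proof}
For fixed $(s,t)$, the $i$th equation of (\ref{e:main}) is a nonzero linear
condition on the $i$th rows of the two matrices. The incidence variety $I$ is
thus a vector bundle over the torus of pairs $(s,t)$. It is smooth and irreducible
of dimension $\dim\cA$. Its generic fibre is therefore empty or the spectrum of a
finite extension of $\overline\Q(\cA)$, and this fibre avoids every proper closed
subset of $I$. This proves everything except distinctness.

The triples $(s,s',t)$ with $s\ne s'$ form a variety of dimension $2r-1$. The
conditions imposed on the $i$th rows by $(s,t)$ and $(s',t)$ are different, and
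both give $M_{ii}$ the coefficient $1$. So they are independent, and each triple
imposes $2r$ conditions. By $(*)$, no such triple occurs.
\end{proof}

To count the points of $\sS$ we use a homogeneous version of (\ref{e:main}). The
unknowns are scalars $x,y$, vectors $b,c\in\A^r$, and points
$(w_i:w_i')\in\PP^1$:
\begin{equation}\label{e:hom}
 w_ix+w_i'c_i=0,\qquad w_ib_i+w_i'y=0,\qquad w_i^2(Mb)_i=w_i'^2(M'c)_i.
\end{equation}
Where $xy\ne0$, the ratio $s_i=w_i'/w_i$ is finite and nonzero, and the first two
equations give $b_i=-ys_i$ and $c_i=-x/s_i$. The third then becomes
(\ref{e:main}), with $t=x/y$.

\begin{lemma}\label{l:deg}
A solution of {\rm(\ref{e:hom})} with $b\ne0$ and $c\ne0$ has $xy\ne0$.
\end{lemma}

\begin{proof}
Fix $(x,y)$ and $i$. The first two equations define a set of dimension at most
one in the variables $b_i,c_i,(w_i:w_i')$. Indeed, if $w_iw_i'\ne0$ they determine
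both $b_i$ and $c_i$, and otherwise they force one of the two to vanish. So the
solutions of these $2r$ equations with $xy=0$ form a set of dimension at most
$r+1$. When $b$ and $c$ are nonzero, the remaining $r$ equations are independent
linear conditions on $\cA$. By $(*)$, the solutions in question form a set of
dimension at most one. But this set is stable under the action
\[ (x,y,b,c,(w_i:w_i'))\longmapsto
   (\lambda x,\lambda y,\lambda\mu b,\lambda\mu^{-1}c,(w_i:\mu w_i')) \]
of $\G_m^2$, whose orbits in it have dimension two. Hence it is empty.
\end{proof}

\begin{prop}\label{p:count}
The scheme $\sS$ has $N=2\binom{2r-2}{r-1}$ geometric points.
\end{prop}

\begin{proof}
Let $\G_m^{r+2}$, with basic characters $\alpha,\nu,\xi_1,\dots,\xi_r$, act on the
variables with the following weights:
\[
\begin{array}{c|ccccc}
\text{variable}& b_i & x,\,y & c_i & w_i & w_i'\\ \hline
\text{weight}&\alpha&\nu&2\nu-\alpha&\xi_i&\xi_i+\alpha-\nu
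\end{array}
\]
Let $X$ be the quotient stack of the open set where $b\ne0$, $(x,y,c)\ne0$, and
$(w_i,w_i')\ne0$ for all $i$. It is built from $\PP^{r-1}$ by taking a weighted
projective bundle and then $r$ successive $\PP^1$-bundles. So it is a smooth
proper Deligne--Mumford stack of dimension $3r$. We denote a character and the
first Chern class of its line bundle by the same letter. The equations
(\ref{e:hom}) form a section of a vector bundle $\mathcal F$ of rank $3r$ with
Chern roots
\[ \xi_i+\nu,\qquad\xi_i+\alpha,\qquad2\xi_i+\alpha\qquad(1\le i\le r). \]

We first compute $\deg c_{3r}(\mathcal F)$. On the $i$th $\PP^1$-bundle we have
$\xi_i(\xi_i+\alpha-\nu)=0$. A polynomial $f(\xi_i)$ therefore pushes forward to
$(f(0)-f(\nu-\alpha))/(\alpha-\nu)$. For the product of the three Chern roots,
this is
\[ \frac{\nu\alpha^2-\nu(2\nu-\alpha)^2}{\alpha-\nu}=4\nu^2. \]
On the weighted projective bundle we have $\nu^2(2\nu-\alpha)^r=0$, and
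$\nu(2\nu-\alpha)^r$ is the class of the section $y=c=0$. A polynomial $f(\nu)$
therefore pushes forward to the coefficient of $\nu^{-1}$ in the expansion of
$f(\nu)\nu^{-2}(2\nu-\alpha)^{-r}$ at $\nu=\infty$. For $f=(4\nu^2)^r$, this is the
coefficient of $\nu^{-1}$ in $2^r\nu^{r-2}(1-\alpha/2\nu)^{-r}$, namely
\[ 2^r\binom{2r-2}{r-1}\Big(\frac\alpha2\Big)^{r-1}=N\alpha^{r-1}. \]
Thus $\deg c_{3r}(\mathcal F)=N$.

Next we describe the zero scheme of the section. By Lemma~\ref{l:deg}, the part
where $c\ne0$ is $\sS$. Consider a zero with $c=0$, so that $(x,y)\ne0$. Suppose
that some $w_i$ is nonzero. Then $x=0$, and so $y\ne0$. The second equation now
forces $w_j\ne0$ for every $j$, and the third gives $Mb=0$, which is impossible.
Hence all $w_i$ vanish, and then $y=0$. So the rest of the zero locus is
\[ W=\{c=0,\ y=0,\ w_1=\dots=w_r=0\}\cong\PP^{r-1}. \]
All the zeros have $x\ne0$, so they have trivial stabilizers.

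Near $W$ we may put $x=w_i'=1$. The linear parts of the equations in the normal
coordinates are $w_i+c_i$, $\,w_ib_i+y$ and $-(M'c)_i$. Since $M'$ is invertible,
they span the conormal space. So the zero scheme is reduced along $W$. By the
excess intersection formula (\cite[Proposition 9.1.1]{fulton}, and \cite{vistoli}
for stacks), $W$ contributes $\int_Wc(\mathcal F)/c(N_WX)$ to the degree. On $W$ we
have $\nu=0$ and $\xi_i=-\alpha$, so both $c(\mathcal F)$ and $c(N_WX)$ equal
$(1-\alpha)^r$. As $\dim W=r-1>0$, the contribution is zero. Since $\sS$ is
reduced, it has $N$ points.
\end{proof}

\begin{remark}
For $r=2$, put $s=(1,u)$ and eliminate $t$ from (\ref{e:main}). The result is
the quartic equation
\[ u^2(M_{11}+M_{12}u)(M'_{22}+M'_{21}u)=(M_{21}+M_{22}u)(M'_{12}+M'_{11}u), \]
in agreement with $N=4$.
\end{remark}

\begin{lemma}\label{l:span}
As functions on the points of $\sS$, the $r$ ratios $s_j/s_1$ are linearly
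independent, and the ratios $s_j/s_i$ span a space of dimension at least $3r-3$.
\end{lemma}

\begin{proof}
It suffices to check both claims for one pair of matrices for which
(\ref{e:main}) defines a finite reduced scheme. Indeed, $I\to\cA$ is \'etale at
the points of that scheme. Linear independence on a tuple of points is an open
condition on a fibre power of the \'etale locus, and \'etale maps are open.

Take both matrices to have entries $1$ in the positions $(1,2)$ and $(i,1)$ for
$i\ge2$, and $0$ elsewhere. With $s_1=1$, the equations become $s_2^2=t$ and
$ts_i^2=1$ for $i\ge2$. They define the finite reduced group of points with
$s_2^4=1$ and $s_i=e_i/s_2$ for $i\ge3$, where the $e_i$ are arbitrary signs.
The ratios are characters of this group. Among them are the $3r-3$ distinct
characters
\[ 1,\quad s_2,\quad s_2^{-1},\qquad
 s_i=e_is_2^{-1},\quad s_i^{-1}=e_is_2,\quad s_i/s_2=e_is_2^2\qquad(i\ge3). \]
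Distinct characters are linearly independent, which gives both claims.
\end{proof}

\subsection{The Nearly Ordinary Equations}

Now let $b$ and $c$ be vectors indexed by $\Sigma$. Let
$Y\subset\A^{2n+2}\times(\PP^1)^r$ be defined by the $n+r$ equations
\begin{alignat}{2}
 w_i^2b_\sigma&=w_iw_i'(x-y)+w_i'^2c_\sigma &\qquad&(1\le i\le r,\ \sigma\in\Sigma_i),\label{e:no1}\\
 w_i^2(Lb)_i&=w_i'^2(L'c)_i &&(1\le i\le r).\label{e:no2}
\end{alignat}
We continue to write $s_i=w_i'/w_i$. The scheme $Y$ contains the affine spaces
\[ Y_0=\{b=0,\ \text{all }s_i=0\},\qquad Y_\infty=\{c=0,\ \text{all }s_i=\infty\}. \]

\begin{prop}\label{p:Y}
The scheme $Y$ has exactly three irreducible components, two of which are $Y_0$
and $Y_\infty$. Each has dimension $n+2$, and $Y$ is generically reduced along
each. Moreover, $Y$ is smooth at the points of $Y_0\cup Y_\infty$ where $x\ne y$.
\end{prop}

\begin{proof}
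Every component has dimension at least $n+2$, so subsets of smaller dimension can
be ignored when we list components.

We first work over $s\in\G_m^r$. Use (\ref{e:no1}) to eliminate $b$. Then
(\ref{e:no2}) is a linear system in $c$ and $x-y$, with an $r\times(n+1)$ matrix.
In its $i$th row, the coefficient of $c_\sigma$ for $\sigma\in\Sigma_j$ is
$L_{i\sigma}s_j^2-L'_{i\sigma}s_i^2$, and the coefficient of $x-y$ is $(Ms)_i$. For
fixed $s$, this matrix is a surjective linear function on $\cA$. Hence the locus
of $s$ where its rank is $r-k$, for $k\ge1$, has codimension at least
$k(n+1-r+k)\ge2k$. The part of $Y$ above this locus has dimension at most $n+2-k$.
Above the open set where the rank is $r$, the scheme $Y$ is a vector bundle of
rank $n+2-r$. This gives one component, which is generically reduced of dimension
$n+2$.

Next fix the sets $J_0$, $J_\infty$ and $J$ of indices $i$ for which $s_i$ is $0$,
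is $\infty$, or is neither, and suppose that $\#J<r$. If $\#J_0=r$ or
$\#J_\infty=r$, we obtain $Y_0$ or $Y_\infty$, so we exclude these cases. On this
stratum, (\ref{e:no1}) defines a variety isomorphic to $\G_m^J\times\A^{n+2}$.
We divide it into pieces.
\begin{itemize}
\item Where $b\ne0$ and $c\ne0$, the equations (\ref{e:no2}) are $r$ independent
conditions. By $(*)$ they leave dimension at most $n+2+\#J-r<n+2$.
\item Where $b\ne0$ and $c=0$, a point is determined by $x$, $y$, the $s_i$ for
$i\in J$, and the $b_\sigma$ for $\sigma\in\Sigma_i$ with $i\in J_\infty$. There
are at most $n-1$ such $b_\sigma$. The equations $(Lb)_i=0$ for $i\in J$ are
$\#J$ independent conditions, so the dimension is at most $n+1$. The case $b=0$,
$c\ne0$ is symmetric.
\item Where $b=c=0$, the dimension is at most $2+\#J\le n+1$.
\end{itemize}
So there are no further components.

Finally, at a point of $Y_0$ the equations have differentials
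$db_\sigma-(x-y)\,ds_i$ and $(L\,db)_i$. If $x\ne y$, they are linearly independent
because $M$ is invertible. The same argument with $M'$ applies to $Y_\infty$.
\end{proof}

\section{Deformations of $1\oplus\chi$}\label{s:def}

\subsection{The Universal Deformation}\label{s:univ}

Fix a complex conjugation $\tau\in G_S$. By a \emph{deformation} to a complete
Noetherian local $E$-algebra with residue field $E$, we mean a representation
\[ \rho(g)=\mat{a(g)}{b(g)}{c(g)}{d(g)} \]
of $G_S$ that lifts $\mathrm{diag}(1,\chi)$, satisfies
$\rho(\tau)=\mathrm{diag}(1,-1)$, and is $p$-adically continuous modulo each power
of the maximal ideal. By standard deformation theory (see \cite[\S9]{kisin} for
this setting), there is a universal deformation over a ring $(\cR,\fm_\cR)$. Its
tangent space is $H^1(G_S,\mathrm{ad}(1\oplus\chi))$, and obstructions lie in
the corresponding $H^2$. By (\ref{e:leo}) and Proposition~\ref{p:coh},
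\[ \cR=E[[x,\,y,\,b_\sigma,\,c_\sigma:\sigma\in\Sigma]]. \]

We choose the coordinates as follows. Take $x$ and $y$ such that
\[ a\equiv1+x\log_p\epsilon_{\rm cyc},\qquad
   d\equiv\chi\cdot(1+y\log_p\epsilon_{\rm cyc})\pmod{\fm_\cR^2}. \]
For each $i$, choose a $\Z_p$-basis $(z_{ik})_k$ of $1+p\cO_{F_{\fp_i}}$. Let
$\gamma_{ik}\in I_{\fp_i}$ lift $\rec(z_{ik})$, and let $\phi_i\in G_{\fp_i}$ lift
$\rec(p)$. The square matrix $(\log_p\sigma(z_{ik}))_{k,\sigma}$ is invertible, so
we may define $b_\sigma\in\cR$ by
$b(\gamma_{ik})=\sum_{\sigma\in\Sigma_i}b_\sigma\log_p\sigma(z_{ik})$. We define
$c_\sigma$ in the same way. If $g\in G_{\fp_i}$ lifts $\rec(z)$, then
Proposition~\ref{p:coh} gives, modulo $\fm_\cR^2$,
\begin{equation}\label{e:local}
 \rho(g)-1\equiv\sum_{\sigma\in\Sigma_i}\log_p\sigma(z)\mat{x}{b_\sigma}{c_\sigma}{y}
 +o_i(z)\mat{0}{(Lb)_i}{(L'c)_i}{0}.
\end{equation}

We record two observations. First, lower triangular deformations are also
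unobstructed. The quotient of $\cR$ by all the $b(g)$ therefore has dimension
$n+2$. Since the domain $\cR/(b_\sigma)_\sigma$ has the same dimension, we get
\begin{equation}\label{e:bideal}
 (b(g):g\in G_S)=(b_\sigma:\sigma\in\Sigma),
\end{equation}
and similarly for $c$.

Second, the $\cR$-algebra generated by the $\rho(\gamma_{ik})$ and $\rho(\phi_i)$
contains $\rho(G_{\fp_i})$. Indeed, modulo any power of $\fm_\cR$, the image of
$G_{\fp_i}$ is a compact subgroup of a unipotent $p$-adic group. It is thus a
pro-$p$ group, and our elements generate it topologically because they generate
its abelianization. Now apply Krull's intersection theorem. Consequently, in any
specialization of $\rho$, a line is stable under $G_{\fp_i}$ as soon as it is
stable under these elements.

\subsection{The Nearly Ordinary Locus}

Call a representation over a field \emph{nearly ordinary} if each $G_{\fp_i}$ has
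a stable line, possibly after extending scalars. We describe a line as the kernel
of a row vector $(w_i,w_i')$. It is stable under $g$ exactly when
\begin{equation}\label{e:stable}
 w_i^2\,b(g)-w_iw_i'\,(a(g)-d(g))-w_i'^2\,c(g)=0.
\end{equation}
Let $\mathcal X$ be the blow-up of $\Spec\cR\times(\PP^1)^r$ along its closed fibre.
It is regular and proper over $\cR$. Its closed points all lie on the exceptional
divisor $\cE=\PP^{2n+1}\times(\PP^1)^r$, and its local rings at these points have
dimension $2n+2+r$.

The $n+r$ equations (\ref{e:stable}) for $g=\gamma_{ik}$ and $g=\phi_i$ have
coefficients in $\fm_\cR$. Divide them by a local equation of $\cE$, and let
$Z\subset\mathcal X$ be the closed subscheme that they then define. The points of
$Z\smallsetminus\cE$ are the points of the punctured spectrum of $\cR$ together
with a stable line for each $G_{\fp_i}$. By (\ref{e:local}), we have an equality of
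schemes
\[ Z\cap\cE=\PP(Y), \]
where $Y$ is projectivized in the variables $(x,y,b,c)$.

\begin{prop}\label{p:Z}
\begin{enumerate}
\item There is an irreducible closed set $\cV\subset\Spec\cR$ of dimension at most
$n+2$ that contains every point at which $\rho$ is absolutely irreducible and
nearly ordinary.
\item If a point of $Z$ specializes to a closed point of
$\PP(Y_0)\cup\PP(Y_\infty)$ with $x\ne y$, then $\rho$ is reducible at that point.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z'$ be an irreducible component of $Z$. It contains a closed point, and has
dimension at least $n+2$ there by Krull's principal ideal theorem. Since $\PP(Y)$
has dimension $n+1$, it follows that $Z'\not\subset\cE$, that $\dim Z'=n+2$, and
that $Z'$ contains one of the three components of $\PP(Y)$.

By Proposition~\ref{p:Y}, the scheme $\PP(Y)$ is reduced at the generic point of
this component. So the maximal ideal of the local ring of $Z$ at this point is
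generated by the equation of $\cE$. The local ring has positive dimension, and is
therefore a discrete valuation ring. Hence no other component of $Z$ passes
through the point. This shows that $Z$ has at most three components.

By (\ref{e:bideal}), the strict transforms of $\{b=0,\ s=0\}$ and
$\{c=0,\ s=\infty\}$ lie in $Z$. They are irreducible of dimension $n+2$, so they
are two of the components. They contain $\PP(Y_0)$ and $\PP(Y_\infty)$
respectively, and $\rho$ is triangular on them. A point as in (1) thus lifts to
the remaining component, and we take $\cV$ to be the image of this component.
(It exists by Proposition~\ref{p:lift} below.) The image is closed, of dimension
at most $n+2$, by properness.

At a closed point as in (2), the scheme $Z\cap\cE$ is regular of dimension $n+1$.
So $Z$ is regular there, and the triangular component is the only one that passes
through the point.
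\end{proof}

\subsection{Construction of Ordinary Deformations}

Enlarge $E$ so that all points of $\sS$ are rational over it.

\begin{prop}\label{p:lift}
Let $P=(s,t)\in\sS$. Put $x_P=t/(t+1)$ and $y_P=1/(t+1)$, and scale $s$ so that
$s_1=-1/y_P$. There is a deformation $\rho_P$ to $E[[\pi]]$, with determinant
$\chi\epsilon$, whose coordinates satisfy
\[ (x,\,y,\,b_\sigma,\,c_\sigma)\equiv\pi\cdot(x_P,\ y_P,\ -y_Ps_i,\ -x_P/s_i)
   \pmod{\pi^2}\qquad(\sigma\in\Sigma_i). \]
Over an algebraic closure of $E((\pi))$, the representation $\rho_P$ is irreducible
and each $G_{\fp_i}$ has exactly one stable line. This line reduces to the kernel
of $(1,s_i)$. The quotient by it is unramified, and Frobenius acts on it by
$1+\pi y_P(Ms)_i/s_i+O(\pi^2)$.
\end{prop}

\begin{proof}
Write the coordinates of the deformation as
$\pi\tilde x,\pi\tilde y,\pi\tilde b_\sigma,\pi\tilde c_\sigma$, and introduce
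unknowns $\tilde s_i$ for the lines. This gives $2n+2+r$ unknowns in $E[[\pi]]$.
Fix $\sigma_0\in\Sigma_1$, and fix $g_0\in G_S$ mapping to a topological generator
of the Galois group of the cyclotomic $\Z_p$-extension. We impose the following
equations:
\begin{equation}\label{e:hensel}
\begin{gathered}
 \tilde b_{\sigma_0}=1,\qquad
 \pi^{-1}\big(\det\rho(g_0)-\chi\epsilon(g_0)\big)=0,\qquad
 \pi^{-1}(1,\tilde s_i)\big(\rho(\gamma_{ik})-1\big)=0,\\
 \pi^{-1}\big(b(\phi_i)-\tilde s_i(a(\phi_i)-d(\phi_i))-\tilde s_i^{\,2}c(\phi_i)\big)=0.
\end{gathered}
\end{equation}
There are $2n+2+r$ of them. They are power series in $\pi$ whose coefficients are
polynomials in the unknowns. By (\ref{e:local}), their reduction modulo $\pi$ is
equivalent to
\begin{gather*}
 \tilde b_{\sigma_0}=1,\qquad \tilde x+\tilde y=1,\qquad
 \tilde x+\tilde s_i\tilde c_\sigma=\tilde b_\sigma+\tilde s_i\tilde y=0\quad(\sigma\in\Sigma_i),\\
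 (L\tilde b)_i=\tilde s_i^{\,2}(L'\tilde c)_i.
\end{gather*}
Where $\tilde x\tilde y\ne0$, this scheme is isomorphic to $\sS$. Since $\sS$ is
finite and reduced, the Jacobian matrix is invertible at $P$. By Hensel's lemma,
$P$ lifts to a unique solution of (\ref{e:hensel}). The resulting deformation
$\rho_P$ has determinant $\chi\epsilon$ by (\ref{e:leo}). It is absolutely
irreducible, because $\rho_P(\tau)=\mathrm{diag}(1,-1)$ and neither $b$ nor $c$
vanishes identically.

By \S\ref{s:univ}, the kernel of $(1,\tilde s_i)$ is stable under $G_{\fp_i}$. The
quotient character is congruent to $1$ modulo $\pi$ and trivial on the
$\gamma_{ik}$, so it is unramified. Put $\eta_i=-y_P(Ms)_i/s_i$. For $g\in G_{\fp_i}$,
formula (\ref{e:local}) becomes
\begin{equation}\label{e:rhoP}
 \frac{\rho_P(g)-1}{\pi}\equiv\ell_i(g)\mat{x_P}{-y_Ps_i}{-x_P/s_i}{y_P}
 +o_i(g)\,\eta_i\mat{0}{s_i}{1/s_i}{0}\pmod\pi.
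\end{equation}
Hence the quotient character is $1+\pi\eta_io_i$ modulo $\pi^2$. Evaluating at
$p^{-1}$ gives the stated action of Frobenius.

The first matrix in (\ref{e:rhoP}) has eigenvalues $0$ and $1$, with left
eigenvectors $(1,s_i)$ and $(1,-s_i/t)$. A second stable line would reduce to the
kernel of $(1,-s_i/t)$. But $\eta_i\ne0$, and the left eigenvectors of the second
matrix are $(1,\pm s_i)$. Since $t\ne\pm1$ by Lemma~\ref{l:basic}, there is no
second stable line.
\end{proof}

\section{Computation of the Branches}\label{s:mod}

\subsection{The Nearly Ordinary Hecke Algebra}

Let $\hh$ be the reduced quotient of Hida's cuspidal nearly ordinary Hecke algebra
over $\cO_E$ of tame level $\fn$. We use the following results of Hida and Wiles
\cite{hida1,hida2,wiles}; see also the account in \cite[\S3]{sw}. The number of
variables in (1) is $n+1$ because we assume Leopoldt's conjecture.

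\begin{theorem}[Hida, Wiles]\label{t:hida}
There is a continuous two-dimensional pseudo-character $\mathrm{Tr}\colon G_S\to\hh$
with $\mathrm{Tr}(\Frob_\fl)=T_\fl$ for $\fl\nmid\fn p$. Let $\delta$ be its
determinant. There are characters $\psi_i\colon G_{\fp_i}\to\hh^*$ with the
following properties.
\begin{enumerate}
\item The ring $\hh$ is finite and torsion-free over a power series ring in $n+1$
variables over $\cO_E$, which is topologically generated by values of $\delta$ and
of the $\psi_i|_{I_{\fp_i}}$.
\item Modulo each minimal prime, $\mathrm{Tr}$ is the trace of an absolutely
irreducible representation over the fraction field, whose restriction to
$G_{\fp_i}$ has $\psi_i$ as a quotient.
\item The algebra $\T$ is a quotient of $\hh$ in which $\delta=\chi\epsilon$ and
each $\psi_i$ is unramified, with $\psi_i(\Frob_{\fp_i})=U_{\fp_i}$. Conversely,
consider a quotient domain of $\hh$ that is a finite extension of $\Lambda$, in
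which $\delta=\chi\epsilon$ and all $\psi_i$ are unramified. Then it is a quotient
of $\T$.
\end{enumerate}
\end{theorem}

The converse in (3) is a consequence of the control theorem. The specializations
of such a domain in large integral weights are Zariski dense, and each of them
is a classical ordinary cusp form of parallel weight.

We also need the operators $U_\fl$ for $\fl\mid\fn$. Since $\fn$ is the conductor
of $\chi$, the representation attached to a minimal prime of $\T$ restricts on
$G_\fl$ to the sum of a ramified character and the unramified character sending
$\Frob_\fl$ to $U_\fl$ \cite{wiles}.

Now let $D$ be the quotient by a minimal prime of either $\T_\fm$ or the completed
local ring of $\hh$ at the preimage of $\fm$. It is a complete local domain with
residue field $E$. Write the representation over $\Frac D$ in a basis where $\tau$
acts by $\mathrm{diag}(1,-1)$. Then
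\begin{gather*}
 a(g)=\tfrac12(\mathrm{Tr}(g)+\mathrm{Tr}(\tau g)),\qquad
 d(g)=\tfrac12(\mathrm{Tr}(g)-\mathrm{Tr}(\tau g)),\\
 b(g)c(g')=a(gg')-a(g)a(g').
\end{gather*}
So $a$ and $d$ take values in $D$, and reduce to $1$ and $\chi$. Let $B_D$ and
$C_D$ be the $D$-modules generated by the values of $b$ and of $c$. They are
nonzero by irreducibility, and $B_DC_D\subset\fm_D$. In particular they are
finitely generated. The formulas above and the Artin--Rees lemma show that all four
entries are continuous modulo each power of $\fm_D$.

\subsection{Proof of Theorem~\ref{t:exist}}

The assertions about $\sS$ are Lemma~\ref{l:basic} and Proposition~\ref{p:count}.
Fix $P\in\sS$. We must show that $\rho_P$ comes from $\T_\fm$.

Take $D$ as above, arising from $\hh$. By Theorem~\ref{t:hida}(1), we can choose
it to have dimension $n+1$. The representation need not have a model over $D$, so
we adjoin a variable $v$ and put
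\[ D'=D[B_Dv,\ C_Dv^{-1}]\subset(\Frac D)[v,v^{-1}],\qquad
   \rho'=\mat{a}{bv}{cv^{-1}}{d}. \]
The domain $D'$ is graded and finitely generated over $D$, with degree zero part
$D$. Since $B_DC_D\subset\fm_D$, the ideal $\fm'=(\fm_D,B_Dv,C_Dv^{-1})$ is maximal,
with residue field $E$. The ring $D$ is universally catenary, so the dimension
formula shows that $\fm'$ has height $n+2$. Let $D''$ be a quotient of dimension
$n+2$ of the completion $\widehat{D'}_{\fm'}$ by a minimal prime. By flatness of
completion, $D'$ embeds in $D''$. The representation $\rho'$ is a deformation to
$D''$, so it defines a local homomorphism $\cR\to D''$.

We claim that this homomorphism is finite. The ideal $\fm_\cR D''$ contains $B_Dv$,
$C_Dv^{-1}$, and all the elements $\mathrm{Tr}(g)-1-\chi(g)$. Modulo any prime of
$D$ containing these last elements, we have $\delta=\chi$ and $\psi_i=1$ for all
$i$. By Theorem~\ref{t:hida}(1), such a prime is maximal. Hence $\fm_\cR D''$ is
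primary to the maximal ideal, and the claim follows by completeness.

The image of $\Spec D''$ in $\Spec\cR$ is therefore closed and irreducible, of
dimension $n+2$. At its generic point, $\rho$ is absolutely irreducible and nearly
ordinary by Theorem~\ref{t:hida}(2). By Proposition~\ref{p:Z}, the image is
contained in $\cV$. Comparing dimensions, it is equal to $\cV$.

The homomorphism $\cR\to E[[\pi]]$ classifying $\rho_P$ is surjective, and its
kernel lies in $\cV$ by Propositions~\ref{p:Z} and~\ref{p:lift}. So $D''$ has a
quotient domain $\cO$, finite over $E[[\pi]]$ and containing it, over which $\rho'$
becomes $\rho_P$. Let $f\colon\hh\to\cO$ be the resulting map. Then
$f(\mathrm{Tr})=\tr\rho_P$ and $f(\delta)=\chi\epsilon$.

We next show that $f(\psi_i)$ is unramified. Put $\psi_i'=\delta\psi_i^{-1}$. By
Theorem~\ref{t:hida}(2), the identity
\[ (\rho'(g)-\psi_i'(g))(\rho'(g')-\psi_i(g'))=0,\qquad g,g'\in G_{\fp_i}, \]
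holds over $D'$, and hence over $\cO$. Choose $g'$ such that $\rho_P(g')$ is not
scalar. The identity then shows that $\rho_P|_{G_{\fp_i}}$ has a stable line with
character $f(\psi_i')$. The stable line is unique by Proposition~\ref{p:lift}, so
$f(\psi_i)$ is the unramified quotient character.

It follows that $f(\hh)$ is a finite extension of $\Lambda$. By
Theorem~\ref{t:hida}(3), the map $f$ factors through $\T$. Its values on $T_\fl$
and $U_{\fp_i}$ lie in $E[[\pi]]$, and Proposition~\ref{p:lift} shows that they
have the expansions stated in the theorem. For $\fl\mid\fn$, the inertia-invariant
line of $\rho_P|_{G_\fl}$ reduces to the first coordinate axis. Hence
$f(U_\fl)\in E[[\pi]]$, and
\begin{equation}\label{e:Ul}
 f(U_\fl)=1+x_P\log_p(\mathrm N\fl)\,\pi+O(\pi^2).
\end{equation}
Thus $f(\fm)\subset\pi E[[\pi]]$, and $f$ extends to the required homomorphism
$\varphi_P$. Finally, $\varphi_P(T_\fl)$ determines $t$ whenever $\chi(\fl)\neq1$,
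so the $N$ branches are distinct. \qed

\subsection{Proof of Theorem~\ref{t:count}}

Here $n=r$, $L=M$ and $L'=M'$. Let $D$ be the quotient of $\T_\fm$ by a minimal
prime. After enlarging $E$, the normalization of $D$ is a power series ring over
$E$. Adjoin a square root $z$ of its uniformizer and put $\cO=E[[z]]$. By a diagonal
change of basis, we can arrange that $B_D$ and $C_D$ generate the same fractional
ideal of $\cO$. This ideal lies in $z\cO$, because $B_DC_D\subset\fm_D$. We obtain
a deformation $\rho_D$ to $\cO$, which is irreducible over $\Frac\cO$ and has
determinant $\chi\epsilon$. At each $\fp_i$ it has an unramified quotient, given by
a point $(w_i:w_i')\in\PP^1(\cO)$.

Let $k\ge1$ be the least valuation of the coordinates of $\rho_D$. Let
$(\bar x,\bar y,\bar b,\bar c)\ne0$ be their coefficients of $z^k$, and let
$(\bar w_i:\bar w_i')$ be the reductions of the $(w_i:w_i')$. By (\ref{e:local}),
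these data satisfy (\ref{e:hom}). By (\ref{e:bideal}) and our choice of basis,
$\bar b$ and $\bar c$ are either both zero or both nonzero.

Suppose that both are zero. Then $\bar w_i\bar x=\bar w_i'\bar y=0$ for all $i$.
So either $\bar x=0\ne\bar y$ and all $\bar w_i'$ vanish, or $\bar y=0\ne\bar x$
and all $\bar w_i$ vanish. The deformation and its lines define a morphism
$\Spec\cO\to Z$. It sends the closed point to a point of
$\PP(Y_0)\cup\PP(Y_\infty)$ with $x\ne y$. By Proposition~\ref{p:Z}(2), the
representation $\rho_D$ is reducible, which is a contradiction.

So both are nonzero. By Lemma~\ref{l:deg} we have $\bar x\bar y\ne0$, and the data
define a point $P=(s,t)\in\sS$. Since $t\ne-1$, we have $\bar x+\bar y\ne0$. The
equality $\det\rho_D=\chi\epsilon$ then shows that $\pi$ has valuation exactly $k$
in $\cO$. Thus all the coordinates of $\rho_D$ lie in $\pi\cO$. After conjugating
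by a diagonal element of $\GL_2(\cO)$, we may assume that $b_{\sigma_0}=\pi$.

Now $\rho_D$ and its lines give a solution of (\ref{e:hensel}) in $\cO$ that
reduces to $P$. By the uniqueness in Hensel's lemma, $\rho_D=\rho_P$. The images of
all Hecke operators can be read off from the representation, so the map
$\T_\fm\to\cO$ is $\varphi_P$.

The reduced ring $\T_\fm$ therefore has exactly $N$ minimal primes, each with
quotient $E[[\pi]]$. Its rank is $N$. \qed

\subsection{Proof of Theorem~\ref{t:cyc}}

The function $\chi^{-1}b/\pi$ modulo $\pi$ attached to $\rho_P$ is a cocycle. By
(\ref{e:rhoP}), its class $\kappa_P$ satisfies
\[ \res_{\fp_i}\kappa_P=-y_P\big(s_i\,\ell_i+(Ms)_i\,o_i\big). \]
So $\kappa_P$ is cyclotomic and nonzero. By Proposition~\ref{p:coh}, a cyclotomic
class is determined by its $r$ coefficients of the $\ell_i$. By Lemma~\ref{l:span},
the vectors $s$ span $E^r$ as $P$ varies. This proves (1).

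For $m\in\fm\T_\fm$, let $\partial m$ be the function on $\sS$ whose value at $P$ is
the coefficient of $\pi$ in $\varphi_P(m)$. The map $\partial$ is $E$-linear and
vanishes on $\fm^2\T_\fm$. By Theorem~\ref{t:exist} and (\ref{e:Ul}), its image lies
in $(t+1)^{-1}V$, where $V$ is the span of the $r+2$ functions
\[ 1,\qquad t,\qquad (Ms)_1/s_1,\ \dots,\ (Ms)_r/s_r. \]

Let $g\in I_{\fp_j}$ satisfy $\ell_j(g)\ne0$. The basis of \cite[\S4.2]{dkv} is an
eigenbasis for an element on which $\chi$ is nontrivial. On the branch $\varphi_P$,
it is obtained from ours by a matrix congruent to $1$ modulo $\pi$, followed by a
diagonal matrix. The first change does not affect (\ref{e:rhoP}), and the second
does not affect $x_ib(g)$. In our basis $x_i\equiv-1/s_i$ modulo $\pi$. So the
image of $x_ib(g)$ on this branch is
\[ \frac{\ell_j(g)}{t+1}\,\frac{s_j}{s_i}\,\pi+O(\pi^2). \]

Suppose that $x_iB\subset\fm\T_\fm$ for some $i$. Then $s_j/s_i\in V$ for all $j$.
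By (G), this is a property of the generic point of $\cA$. Permuting the indices
preserves both the generic point and the system (\ref{e:main}), so the same property
holds for every $i$. Lemma~\ref{l:span} then gives $3r-3\le\dim V\le r+2$, which is
false for $r\ge3$. This proves (2). \qed

\end{document}
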